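\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large\bf Split Extensions of Quasidiagonal $C^*$-algebras\\[1mm]
and the Brown--Dadarlat Theorem}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Brown and Dadarlat: a separable
$C^*$-algebra $E$ is quasidiagonal (QD) as soon as it has a QD ideal
$I$ such that $E/I$ is nuclear, QD and satisfies the UCT, and the
boundary map $K_1(E/I)\to K_0(I)$ is zero.

The main step is an explicit $2\times 2$ matrix of finite rank
operators, which shows that every split extension of separable QD
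algebras is QD. This step replaces Kasparov's absorption theorem and
needs no nuclearity assumption.
\end{abstract}

\parskip2mm

\section{Introduction}

A $C^*$-algebra is quasidiagonal (QD) when it can be modelled in norm
by matrices, through completely positive maps which are nearly
multiplicative. (For background see \cite{Br} or
\cite[Chapter~7]{BO}.) The Toeplitz algebra shows that an extension of
two QD algebras can fail to be QD, the obstruction there being the
Fredholm index. Brown and Dadarlat proved a positive result in the
absence of an index \cite[Thm.~3.4]{BD}. Given an exact sequence
$0\to I\to E\to B\to 0$ of separable algebras with $I$ and $B$ both
QD, they showed that $E$ is QD provided that $B$ is nuclear, $B$
satisfies the Universal Coefficient Theorem (UCT), and
$\partial:K_1(B)\to K_0(I)$ is zero.

The purpose of this paper is to give a simpler proof of their theorem
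(Theorem~\ref{main}). The original proof uses the UCT to reduce to a
split extension. It then applies Kasparov's absorption theorem
\cite{Ka1} to exchange the splitting for one by scalar operators. The
same absorption argument is used in later work
\cite[Section~3]{Mo}. It requires a nuclear ideal or quotient, and the
case of a general split extension was left open in the introduction of
\cite{BD}.

We show that the splitting need not be changed at all. Finite rank
projections which almost commute with the ideal can be joined, by one
formula, to finite rank projections which almost commute with the range
of the splitting. Thus every split extension of separable QD algebras
is QD (Theorem~\ref{split}). We have not found this result in the
literature. It leaves only one role for nuclearity in the main theorem,
namely to provide a completely positive section $B\to E$.

The reduction to the split case also becomes easier. In \cite{BD} the
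ideal must be enlarged by an embedding which preserves approximate
units. This leads to a computation of $K_1$ for hereditary subalgebras
of $\prod M_{n_i}(\mathbb C)+\K$, by means of real rank zero and the
K-theory of quasidiagonal extensions. We allow arbitrary embeddings,
and then it is enough to know that von Neumann algebras have trivial
$K_1$.

Section~2 states the standard results we use and treats split
extensions. Section~3 proves the main theorem. Section~4, which is not
needed for that proof, turns it into a necessary and sufficient
condition.

Several ideas below are borrowed. The plan of the reduction (enlarge the
ideal using block diagonal and compact operators, tensor with a UHF
algebra, apply the UCT, add a trivial extension) is that of \cite{BD},
where it is traced to Spielberg \cite{Sp}. No result of \cite{BD} is
used. The decomposition into block diagonal and compact parts is due to
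Halmos \cite{Ha}, and Lemma~\ref{push} is a concrete instance of
Kasparov's stabilization theorem \cite{Ka1}. The matrix in
Theorem~\ref{split} is the familiar dilation of a positive contraction
to a projection. Projections of this kind, built from quasicentral
approximate units, appear in Voiculescu's proof of homotopy invariance
\cite{Vo}, and a related patching is used in \cite{TWW}.

\section{Preliminaries and Split Extensions.}

All Hilbert spaces are separable, $\K$ denotes the compact operators,
$\otimes$ is the minimal tensor product, and ccp means contractive and
completely positive. For sequences of operators we write
$S_n\approx T_n$ if $\|S_n-T_n\|\to0$.

\begin{definition}
{\em A separable $C^*$-algebra $A$ is {\em QD} if there are ccp maps
$\phi_n:A\to M_{k_n}(\mathbb C)$ with
$\phi_n(ab)\approx\phi_n(a)\phi_n(b)$ and $\|\phi_n(a)\|\to\|a\|$ for
all $a,b\in A$.}
\end{definition}

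The link with operator theory is the following result of Voiculescu.
The algebra is allowed to act degenerately.

\begin{theorem}\label{voic}
{\em (\cite[Thm.~1]{Vo}, \cite[Prop.~3.6 and Thm.~3.11]{Br})}
Let $A\subset B(H)$ be a separable QD $C^*$-algebra containing no
nonzero compact operator. Then there are finite rank projections
$P_1\le P_2\le\cdots$ such that $P_n\to1$ strongly and
$[P_n,a]\approx0$ for all $a\in A$.
\end{theorem}

Conversely, a separable algebra admitting such projections is QD, as
one sees by compressing. Tensoring the projections shows that a minimal
tensor product of QD algebras is QD. Clearly subalgebras of QD algebras
are QD, as are $\K$ and the UHF algebras.

Next we recall the language of extensions (see \cite[Section~15]{Bl}).
Let $B$ and $J$ be separable and let $q:M(J)\to Q(J)$ be the quotient
map from the multiplier algebra to the corona algebra. A
$*$-homomorphism $\gamma:B\to Q(J)$ determines the extension
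\[
0\to J\to E(\gamma)\to B\to0,\qquad
E(\gamma)=\{(m,b)\in M(J)\oplus B: q(m)=\gamma(b)\}.
\]
An extension is {\em split} if its quotient map has a $*$-homomorphic
section, and {\em semisplit} if it has a ccp section. For $E(\gamma)$
this means that $\gamma$ has a lift of the same kind to $M(J)$. When
$B$ is nuclear every extension is semisplit \cite{CE}.

For stable $J$, Kasparov \cite{Ka2} identified $KK^1(B,J)$ with the
group of classes $[\gamma]$ of semisplit extensions. In this group
$[\gamma]=0$ means that, for some $*$-homomorphism $\phi:B\to M(J)$,
the direct sum $\gamma\oplus q\phi:B\to Q(M_2(J))$ defines a split
extension. If $B$ {\em satisfies the UCT}, there is an exact sequence
\begin{equation}\label{uct}
0\to\bigoplus_{i=0,1}{\rm Ext}^1_{\mathbb Z}(K_i(B),K_i(J))
\to KK^1(B,J)\to
\bigoplus_{i=0,1}{\rm Hom}(K_i(B),K_{1-i}(J))\to0,
\end{equation}
in which $[\gamma]$ is sent to the two boundary maps of $E(\gamma)$
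(see \cite{RS} and \cite[Sections 17.6, 18.5 and 23.1]{Bl}).

We can now prove the result on which the paper rests.

\begin{theorem}\label{split}
Let $0\to I\to E\stackrel{\pi}{\to}B\to0$ be a split exact sequence of
separable $C^*$-algebras. If $I$ and $B$ are QD, then so is $E$.
\end{theorem}

{\noindent\it Proof.} Let $s:B\to E$ be a splitting, and represent $E$
faithfully on $H$ with infinite multiplicity. Theorem~\ref{voic} gives
projections $(P_n)$ for $I$ and $(Q_n)$ for $s(B)$. Let $(u_n)$ be an
approximate unit of $I$ which is quasicentral in $E$, so that
$0\le u_n\le1$ and $[u_n,a]\approx0$ for $a\in E$ \cite{Ar}. The
elements $u_n$ and $au_n$ belong to $I$, and $E$ is separable. So after
passing to a subsequence of $(P_n)$, and then to one of $(Q_n)$, we have
\[
[P_n,u_n]\approx0,\qquad [P_n,au_n]\approx0\quad(a\in E),\qquad
Q_nP_n\approx P_n .
\]
Put
\[
h_n=Q_nP_nu_nP_nQ_n,\qquad g_n=(h_n-h_n^2)^{1/2},\qquad
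R_n=\begin{pmatrix}h_n&g_n\\ g_n&Q_n-h_n\end{pmatrix}.
\]
Since $0\le h_n\le Q_n$, squaring the matrix shows that $R_n$ is a
finite rank projection on $H\oplus H$. We will use it to compress the
representation $\sigma(a)=a\oplus s\pi(a)$ of $E$.

Note that $h_n\approx u_nP_n\approx P_nu_n$. Hence for $a\in E$,
\[
ah_n\approx au_nP_n\approx P_nau_n\approx P_nu_na\approx h_na ,
\]
and $[g_n,a]\approx0$ follows by polynomial approximation. For
$x\in I$ we have $h_nx\approx P_nx\approx xP_n$, and so
$h_n^2x\approx h_nxP_n\approx xP_n\approx h_nx$. Thus
$\|g_nx\|^2=\|x^*(h_n-h_n^2)x\|\to0$. For $x\in I$ and $c\in s(B)$ we
conclude that
\[
[R_n,\sigma(x)]=
\begin{pmatrix}[h_n,x]&-xg_n\\ g_nx&0\end{pmatrix}\approx0,
\qquad
[R_n,\sigma(c)]=
\begin{pmatrix}[h_n,c]&[g_n,c]\\ {[g_n,c]}&[Q_n-h_n,c]\end{pmatrix}
\approx0 .
\]
As $E=I+s(B)$, the ccp maps $\phi_n(a)=R_n\sigma(a)R_n$ are
asymptotically multiplicative.

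Finally let $z$ be the projection onto $\overline{IH}$, which commutes
with $E$. In the strong topology $u_n\to z$, so $h_n\to z$, $g_n\to0$
and $R_n\to z\oplus(1-z)$. Since $a-s\pi(a)\in I$, it follows that
\[
\phi_n(a)\to za\oplus(1-z)s\pi(a)=za\oplus(1-z)a
\quad\mbox{strongly.}
\]
The limit has norm $\|a\|$, and therefore $\|\phi_n(a)\|\to\|a\|$.
$\square$

\section{When the boundary map vanishes.}

The exact sequence (\ref{uct}) is easiest to use when the ideal has
trivial $K_1$ and divisible $K_0$. The first lemma embeds the given
ideal in such an algebra, and the second carries the extension along.

\begin{lemma}\label{embed}
Every separable QD $C^*$-algebra $I$ embeds in a separable unital QD
$C^*$-algebra $D$ such that $K_1(D)=0$ and $K_0(D)$ is divisible.
\end{lemma}

{\noindent\it Proof.} Take $I\subset B(H)$ and $(P_n)$ as in
Theorem~\ref{voic}. Passing to a subsequence, we may assume that
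$\sum_n\|[P_n,x]\|<\infty$ for all $x$ in a dense subset of $I$. The
commutants $W_N=\{P_n:n\ge N\}'$ form an increasing sequence of von
Neumann algebras. Let $W$ be the norm closure of their union. By
continuity of $K_1$ we have $K_1(W)=0$, and clearly $[P_n,w]\approx0$
for every $w\in W$.

The algebra $W$ contains the compact operators, because
$P_NB(H)P_N\subset W_N$. It also contains $I$. Indeed, with $P_0=0$ and
$p_n=P_n-P_{n-1}$, each $x$ in the dense subset satisfies
\[
x=\sum_np_nxp_n+\sum_n[x,p_n]p_n .
\]
The first sum converges strongly to an element of $W_1$, and the second
converges in norm to a compact operator.

A separable algebra has countable $K_1$. So there are separable
subalgebras $C^*(I,1)=A_1\subset A_2\subset\cdots\subset W$ such that
each map $K_1(A_k)\to K_1(A_{k+1})$ is zero. Then
$A=\overline{\bigcup A_k}$ is separable, unital and QD, with $K_1(A)=0$.
Let $D=A\otimes\U$, where $\U$ is the universal UHF algebra. This is QD
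and $K_*(D)=K_*(A)\otimes\mathbb Q$. $\square$

\begin{lemma}\label{push}
Let $I$ be an ideal in a separable $C^*$-algebra $E$, and suppose that
$I$ is also a subalgebra of a unital $C^*$-algebra $D$. Then there is a
$*$-homomorphism $\theta:E\to M(\K\otimes D)$ which maps $I$
injectively into $\K\otimes D$.
\end{lemma}

{\noindent\it Proof.} Let $0=u_0\le u_1\le\cdots$ be an approximate
unit of $I$ and put $d_i=(u_i-u_{i-1})^{1/2}$. We claim that the
infinite matrix
\[
\theta(a)=(d_i\,a\,d_j)_{i,j\ge1},
\]
whose entries lie in $I\subset D$, has the required properties.

Let $v_n$ be the column with entries $d_1,\dots,d_n,0,0,\dots$, so that
$v_n^*v_n=u_n$. For $x\in I$ the columns $v_nx$ converge in norm, since
$\|v_nx-v_mx\|^2=\|x^*(u_n-u_m)x\|$ for $n\ge m$. The truncations
$v_nav_n^*\in\K\otimes I$ of $\theta(a)$ have norm at most $\|a\|$.
Their $j$th column is $v_n(ad_j)$ for $n\ge j$, so it converges in
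norm, and by taking adjoints so does each row. Hence the truncations
converge strictly in $M(\K\otimes D)$. If $a\in I$ they converge in
norm, and then $\theta(a)\in\K\otimes D$.

The map $\theta$ is $*$-linear, and the $(i,j)$ entry of
$\theta(a)\theta(b)$ is $\lim_nd_iau_nbd_j=d_iabd_j$. If $x\in I$ and
$\theta(x)=0$, then $u_nxu_n=\sum_{i,j\le n}d_i(d_ixd_j)d_j=0$ for all
$n$, so $x=0$. $\square$

By \cite{CE}, the case of the next theorem in which $B$ is nuclear is
exactly \cite[Thm.~3.4]{BD}.

\begin{theorem}\label{main}
Let $0\to I\to E\stackrel{\pi}{\to}B\to0$ be an exact sequence of
separable $C^*$-algebras in which $I$ and $B$ are QD and $B$ satisfies
the UCT. Suppose that $B$ is nuclear or, more generally, that the
sequence is semisplit. If $\partial:K_1(B)\to K_0(I)$ is zero, then $E$
is QD.
\end{theorem}

{\noindent\it Proof.} Choose $D$ and $\theta$ as in the two lemmas and
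put $J=\K\otimes D$, a separable stable QD algebra. Since
$\theta(I)\subset J$, there is an induced map $\gamma:B\to Q(J)$ and a
commutative diagram
\[
\begin{CD}
0 @>>> I @>>> E @>{\pi}>> B @>>> 0\\
@. @V{\theta}VV @VV{(\theta,\pi)}V @| @.\\
0 @>>> J @>>> E(\gamma) @>>> B @>>> 0.
\end{CD}
\]
The lower row is semisplit because the upper one is. Its boundary map
$K_1(B)\to K_0(J)$ is $\theta_*\circ\partial=0$, and its other boundary
map takes values in $K_1(J)=0$. Both $K_0(J)$ and $K_1(J)$ are
divisible, so the left-hand term of (\ref{uct}) vanishes. Therefore
$[\gamma]=0$.

This means that for some $*$-homomorphism $\phi:B\to M(J)$ the sequence
\[
0\to M_2(J)\to E(\gamma\oplus q\phi)\to B\to0
\]
splits. By Theorem~\ref{split} its middle algebra is QD. The
$*$-homomorphism
\[
E\to E(\gamma\oplus q\phi),\qquad
a\mapsto\big(\theta(a)\oplus\phi\pi(a),\ \pi(a)\big),
\]
is injective, since $\theta$ is injective on $I=\ker\pi$. Hence $E$ is
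QD. $\square$

\section{Embeddings and K-theory}

The hypothesis $\partial=0$ was used only to see that
$\theta_*\circ\partial=0$. This observation gives an exact criterion.

\begin{theorem}\label{iff}
Let $0\to I\to E\to B\to0$ be a semisplit exact sequence of separable
$C^*$-algebras, where $B$ is QD and satisfies the UCT. Then $E$ is QD
if and only if there is an embedding $\rho$ of $I$ in a separable QD
algebra $C$ such that $\rho_*\circ\partial=0$ on $K_1(B)$.
\end{theorem}

{\noindent\it Proof.} If $E$ is QD, take $C=E$ and use the six-term
exact sequence. Conversely, apply Lemma~\ref{embed} to $C$ and then
Lemma~\ref{push} to $I\subset C\subset D$. For $0\le t\le1$ let
$v_{n,t}$ be the column with entries
$\sqrt t\,1,\sqrt{1-t}\,d_1,\dots,\sqrt{1-t}\,d_n,0,\dots$. As in
Lemma~\ref{push}, the formula $x\mapsto\lim_nv_{n,t}\,x\,v_{n,t}^*$
defines $*$-homomorphisms $I\to\K\otimes D$. They form a homotopy from
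$0\oplus\theta|_I$ to the corner embedding $x\mapsto x\oplus0$. Thus
$\theta_*$ factors through $\rho_*$, so $\theta_*\circ\partial=0$ and
the proof of Theorem~\ref{main} applies. $\square$

\textbf{Remark.} Brown and Dadarlat say that a separable QD algebra $I$
has the {\em $K_0$-embedding property} if each subgroup of $K_0(I)$
which meets the positive cone only in $0$ is killed by an embedding of
$I$ in a QD algebra. The target can be taken separable because $K_0(I)$
is countable. If $E$ is stably finite, then $\partial(K_1(B))$ is such a
subgroup \cite[Lemma~1.5]{Sp}. So for these ideals Theorem~\ref{iff}
shows that stable finiteness of $E$ implies quasidiagonality. This
recovers the harder implication of \cite[Prop.~4.6]{BD}.

\begin{thebibliography}{TWW}

\bibitem[Ar]{Ar} W. Arveson, {\it Notes on extensions of
$C^*$-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem[Bl]{Bl} B. Blackadar, {\it K-theory for operator algebras},
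2nd ed., Cambridge University Press (1998).

\bibitem[Br]{Br} N.P. Brown, {\it On quasidiagonal $C^*$-algebras},
Adv. Stud. Pure Math. {\bf 38} (2004), 19--64; arXiv:math/0008181.

\bibitem[BD]{BD} N.P. Brown and M. Dadarlat, {\it Extensions of
quasidiagonal $C^*$-algebras and K-theory}, Adv. Stud. Pure Math.
{\bf 38} (2004), 65--84; arXiv:math/0008182.

\bibitem[BO]{BO} N.P. Brown and N. Ozawa, {\it $C^*$-algebras and
finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, Amer.
Math. Soc. (2008).

\bibitem[CE]{CE} M.D. Choi and E.G. Effros, {\it The completely
positive lifting problem for $C^*$-algebras}, Ann. of Math. {\bf 104}
(1976), 585--609.

\bibitem[Ha]{Ha} P.R. Halmos, {\it Ten problems in Hilbert space},
Bull. Amer. Math. Soc. {\bf 76} (1970), 887--933.

\bibitem[Ka1]{Ka1} G.G. Kasparov, {\it Hilbert $C^*$-modules: theorems
of Stinespring and Voiculescu}, J. Operator Theory {\bf 4} (1980),
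133--150.

\bibitem[Ka2]{Ka2} G.G. Kasparov, {\it The operator $K$-functor and
extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 44}
(1980), 571--636.

\bibitem[Mo]{Mo} I. Moutzouris, {\it Extensions of quasidiagonal
$C^*$-algebras and controlling the $K_0$-map of embeddings}, J.
Operator Theory {\bf 91} (2024), no.~1; arXiv:2112.03224.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, {\it The K\"unneth
theorem and the universal coefficient theorem for Kasparov's
generalized $K$-functor}, Duke Math. J. {\bf 55} (1987), 431--474.

\bibitem[Sp]{Sp} J.S. Spielberg, {\it Embedding $C^*$-algebra
extensions into AF algebras}, J. Funct. Anal. {\bf 81} (1988),
325--344.

\bibitem[TWW]{TWW} A. Tikuisis, S. White and W. Winter, {\it
Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. {\bf 185}
(2017), 229--284.

\bibitem[Vo]{Vo} D. Voiculescu, {\it A note on quasi-diagonal
$C^*$-algebras and homotopy}, Duke Math. J. {\bf 62} (1991), 267--271.

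\end{thebibliography}
\end{document}
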